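\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Finite-size effects in separable neural networks at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-size effects of parallel and partially parallel dynamics are determined for networks of $N$ neurons with separable couplings, from a fixed number $p$ of binary patterns up to $p$ proportional to $N$. At positive temperature and finite times, we prove that the overlaps have Gaussian fluctuations of order $N^{-1/2}$ about the mean-field trajectory. The fluctuations solve an explicit causal linear system and split into a thermal and a frozen part. For $p=o(N)$ they have the form found for finitely many patterns, but their center must in general be moved once $p$ is of order $\sqrt N$.\newline
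PACS number(s): 87.10.+e, 75.10.Nr, 02.50.+s
\end{abstract}
\maketitle

Networks of Ising neurons have served as models of associative memory since the work of Little \cite{little}, Hopfield \cite{hopfield}, and Amit, Gutfreund and Sompolinsky \cite{ags}. When the couplings are asymmetric, there is in general no energy function and one has to follow the dynamics. For separable couplings and few patterns, the overlaps obey closed equations \cite{cr,coolen}. Castellanos, Coolen and Viana \cite{ccv} found that the finite-size effects of sequential dynamics consist of an Ornstein-Uhlenbeck process and a frozen correction. Chen, Wang and Yang \cite{cwy} took up the same problems for parallel dynamics. Both studies stay away from saturation, and Ref.~\cite{ccv} explicitly sets that regime aside. Three questions remain. (1) What are the finite-size effects when $p$ is proportional to $N$? (2) How do they divide into thermal and frozen parts? (3) For how many patterns does the theory of small $p$ remain valid?

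We answer these questions for finite times and positive temperature. We first show that the uncondensed binary patterns can be replaced by Gaussian ones, with a vanishing change in the law of the whole trajectory. The Gaussian network is then reduced exactly to finitely many empirical averages, whose fluctuations can be computed.

Consider $N$ neurons $s_i^t=\pm1$ and $p$ patterns $\xi_i^\mu=\pm1$, with couplings and local fields
\begin{equation}
J_{ij}=\frac1N\sum_{\mu,\nu=1}^p\xi_i^\mu A_{\mu\nu}\xi_j^\nu ,\qquad h^t=Js^t-\gamma_Ns^t .
\end{equation}
The choice $\gamma_N=0$ gives the couplings of Ref.~\cite{cwy}. The choice $A=I$, $\gamma_N=p/N$ gives the Hopfield model without self-couplings. Given $s^t$, the spins $s_i^{t+1}$ are independent, with laws $\pi(\,\cdot\,|s_i^t,h_i^t)$, where
\begin{equation}
\pi(\sigma|s,h)=(1-\rho)\,\delta_{\sigma s}+\frac\rho2\,(1+\sigma\tanh\beta h).\label{rule}
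\end{equation}
Thus each neuron is updated with probability $\rho$, and $\rho=1$ is parallel dynamics. We fix $0<\beta<\infty$, $0<\rho\le1$ and a number $T$ of steps, and assume the following.

(H1) $p\le c_0N$ and $\|A\|\le c_0$ for a constant $c_0$, and $\gamma_N\to\gamma$.

(H2) There are fixed integers $k_0\le\dots\le k_{T+1}=k$ such that $AV_t\subset V_{t+1}$ for $t\le T$, where $V_t\subset\mathbb R^p$ is spanned by the first $k_t$ coordinates. The vectors $(s_i^0,\xi_i^1,\dots,\xi_i^{k_0})$ are i.i.d.\ with a fixed law. All other pattern components are independent fair signs, independent of these vectors.

(H3) Put $n=p-k$, $\alpha_N=n/N$ and $\tau=n^{-1}\tr$, and write
\[
A=\begin{pmatrix}A_0&A_1\\A_2&B\end{pmatrix},
\]
with $A_0$ a fixed $k\times k$ matrix. Either $n=0$, or else $n\to\infty$, $\alpha_N\to\alpha\ge0$ and $\liminf\tau(B^\top B)>0$. In the second case the normalized traces of products of $B$ and $B^\top$ converge, and so do the matrices $A_1B^jA_2$ and $A_1B^j(A_1B^l)^\top$.

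Hypothesis (H2) says that only finitely many patterns can condense in $T$ steps. The convergence required in (H3) always holds along subsequences. The hypotheses cover every $A$ with fixed $p$, the Hopfield model, and direct sums $A_0\oplus B$. They also cover every nonzero $A=\sum_{|j|\le r}a_jS^j$, with $S$ the cyclic shift, if the patterns are numbered by their distance from the cued one. This includes the sequence network of Ref.~\cite{dcs}. From now on $\xi_i=(\xi_i^1,\dots,\xi_i^k)$, and the overlaps are $m_N^t=N^{-1}\sum_i\xi_is_i^t$.

The macroscopic dynamics is described by one effective neuron. It has $(\xi,s^0)$ distributed as $(\xi_i,s_i^0)$, and it follows rule (\ref{rule}) in the field
\begin{equation}
h^t=\xi\cdot b^t+\sum_{u\le t}\Gamma_{tu}s^u+\varphi^t ,\label{eff}
\end{equation}
where $\varphi$ is independent centered Gaussian noise with covariance $\Delta$. Time indices run from $0$ to $T$, and matrices with two time indices act on the time index of a vector. For $\lambda=(b,\Delta,\Gamma)$, the average of a function $f$ of $\xi$ and the path $s$ is
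\[
\langle f\rangle_\lambda=\sum_{\xi,s}\Pr(\xi,s^0)\,f(\xi,s)\;\E_\varphi\prod_{t<T}\pi(s^{t+1}|s^t,h^t).
\]
Let $\mathcal G_{tu}(\lambda)$ be the derivative of $\langle s^t\rangle_\lambda$ with respect to a constant added to $h^u$. It vanishes for $u\ge t$. Both $\langle f\rangle_\lambda$ and $\mathcal G(\lambda)$ are smooth in $\lambda$, up to the boundary of the cone $\Delta\ge0$. Indeed, derivatives in $\Delta$ act as second derivatives in $\varphi$, and all derivatives of $\pi$ are bounded.

With $W_{jl}=(B^j)^\top B^l$ and $G$ strictly lower triangular, define the finite sums
\[
\mathcal D(C,G)=\sum_{j,l\ge0}\tau(W_{j+1,l+1})\,G^jC(G^l)^\top,\qquad
\mathcal K(G)=\sum_{j\ge0}\tau(B^{j+1})\,G^j .
\]
The mean-field equations at load $\alpha_N$ are
\begin{gather}
m_*^t=\langle\xi s^t\rangle_{\lambda_*},\quad C_*=\langle ss^\top\rangle_{\lambda_*},\quad G_*=\mathcal G(\lambda_*),\quad D_*=\mathcal D(C_*,G_*),\quad K_*=\mathcal K(G_*),\nonumber\\
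\lambda_*=(A_0m_*,\ \alpha_ND_*,\ \alpha_NK_*-\gamma_NI).\label{mf}
\end{gather}
They are solved forward in time. Equations of this form come from the generating functional method \cite{gdm,dcs,coolen}, and were recently derived in that way for general block-diagonal $A$ by Aguilera and De Martino \cite{adm}. The solution converges as $N\to\infty$. We drop the star for the limit, write $\langle\cdot\rangle$ for the limiting average, and understand the coefficients in (H3) as their limits in all limiting formulas.

Two properties will be needed. First, induction on $t$ shows that the effective spin $s^t$ is independent of the components $\xi^\mu$ with $\mu>k_t$. Hence $m_*^t\in V_t$ and
\begin{equation}
A_2m_*^t=0.\label{a2}
\end{equation}
Second, $C$ and $D$ are positive definite, the latter when $n\to\infty$. For $C$, this holds because every continuation of $s^0$ has positive probability. For $D$, let $L(\cdot)$ denote the lower triangular Cholesky factor, and let $g^0,\dots,g^T$ be independent standard Gaussian vectors in $\mathbb R^n$. Then $nD_*$ is the expected Gram matrix of $\sum_jG_*^jB^{j+1}L(C_*)g$. If $v_t$ is the last nonzero entry of $v$, the contribution of $g^t$ alone gives $v^\top Dv\ge v_t^2L(C)_{tt}^2\,\tau(B^\top B)>0$.

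At zero load and $\gamma_N=0$, Eq.~(\ref{mf}) reduces to the known map \cite{coolen,adm}
\begin{equation}
\Omega^{t+1}=(1-\rho)\Omega^t+\rho F(A_0\Omega^t),\qquad F(b)=\langle\xi\tanh\beta\,\xi\cdot b\rangle .\label{map}
\end{equation}
Reference \cite{cwy} concluded instead that parallel dynamics obeys the sequential flow $\dot\Omega=F(A_0\Omega)-\Omega$. That conclusion needs correction. The rates in its master equation are the transition probabilities of the chain with $\rho=1$, and they sum to one. Its process is therefore exactly $s^{\mathcal N(t)}$, where $\mathcal N$ is an independent Poisson process of unit rate. By Theorem 1 below, its overlap converges in law to $\Omega^{\mathcal N(t)}$, which is random unless $\Omega^0$ is a fixed point. The jumps are of order one, so the Kramers-Moyal expansion cannot be truncated. The flow arises from Eq.~(\ref{map}) in the limit $\rho\to0$ with $\rho t$ fixed.

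We turn to the finite-size effects. In equilibrium, Gentz \cite{gentz} proved a central limit theorem for the overlap with a slowly growing number of patterns. For dynamics at extensive load, the theory of first-order iterations gives laws of large numbers and error bounds \cite{cmw,han,reeves,dgpz}, but not the law of the fluctuations. For networks with independent Gaussian couplings, that law has been calculated by saddle-point expansion \cite{helias}. We know of no earlier fluctuation theorem for the dynamics of Hebbian networks at extensive load.

The fluctuations are driven by three independent centered Gaussian sources. Write the limiting noise in Eq.~(\ref{eff}) as $\varphi=\sqrt\alpha\,\phi$, where $\phi$ has covariance $D$. The first source $Z$ is indexed by functions of $(\xi,s,\phi)$. The second is a family of time matrices $Q_{jl}$, and the third is a sequence $U^t\in\mathbb R^k$. Their covariances are
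\begin{align}
\E\,Z(f_1)Z(f_2)&=\langle f_1f_2\rangle-\langle f_1\rangle\langle f_2\rangle,\nonumber\\
\E\,Q_{jl}^{tu}Q_{j'l'}^{t'u'}&=C_{tt'}C_{uu'}\,\tau(W_{jl}W_{j'l'}^\top)+C_{tu'}C_{ut'}\,\tau(W_{jl}W_{j'l'}),\label{src}\\
\E\,U^t(U^u)^\top&=\sum_{j,l}\big(G^jC(G^l)^\top\big)_{tu}\,A_1B^j(A_1B^l)^\top .\nonumber
\end{align}
A prime followed by square brackets denotes a differential at the limiting solution of Eq.~(\ref{mf}).

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H1)--(H3). Jointly for all functions $f$ of $(\xi,s^0,\dots,s^T)$,
\begin{equation}
\sqrt N\Big(\frac1N\sum_if(\xi_i,s_i)-\langle f\rangle_{\lambda_*}\Big)\ \Longrightarrow\ \hat f=Z(f)+\langle f\rangle'[\hat\lambda],\qquad
\hat\lambda=(\hat b,\sqrt\alpha\,\hat D,\sqrt\alpha\,\hat K).\label{clt}
\end{equation}
Let $\hat m^t$ and $\hat C_{tu}$ be $\hat f$ for $f=\xi s^t$ and $f=s^ts^u$. Then $\hat b$, the symmetric matrix $\hat D$, the strictly lower triangular matrix $\hat G$ and the lower triangular matrix $\hat K$ are the unique solution of
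\begin{gather}
\hat b=A_0\hat m+\sum_jA_1B^jA_2\,G^{j+1}\hat m+U,\label{lb}\\
\hat D=\mathcal D'[\sqrt\alpha\,\hat C,\hat G]+\sum_{j,l}G^jQ_{j+1,l+1}(G^l)^\top,\label{ld}\\
\big(\hat G-\sqrt\alpha\,\mathcal G'[\hat\lambda]\big)D-C\big(\hat K-\mathcal K'[\hat G]\big)^\top=Z(s\phi^\top)-\sum_lQ_{0,l+1}(G^l)^\top.\label{lg}
\end{gather}
If $n=0$, then simply $\hat\lambda=(A_0\hat m,0,0)$. In particular, $\sqrt N(m_N-m_*)$ converges in law to the centered Gaussian vector $\hat m$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Sigma$ be the covariance of $\hat m$. There is a matrix $0\le\Sigma_F\le\Sigma$ with the following property. The conditional law of $\sqrt N(m_N-m_*)$, given the patterns and $s^0$, converges in distribution to the Gaussian law with covariance $\Sigma-\Sigma_F$ and random mean $\zeta$, where $\zeta$ is centered Gaussian with covariance $\Sigma_F$. The matrix $\Sigma_F$ is the cross-covariance given by Eqs.~(\ref{mf}) and (\ref{src})--(\ref{lg}) for two runs of the same network.}

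\medskip
To prove Theorem 1, we first replace the last $n$ patterns by Gaussian ones. Comparing path likelihoods by a Lindeberg argument is an idea used by Dembo, Lubetzky and Zeitouni \cite{dlz} for Langevin dynamics; see also Ref.~\cite{ah}. Here a term-by-term estimate gives only $O(p/N)$, which is useless at saturation. We shall need cancellation among the $Nn$ terms.

Let $\tilde\xi_i^\mu$ be independent standard Gaussian variables. For $0\le\theta\le1$, define the $N\times p$ matrix $X$ by
\[
\sqrt NX_{i\mu}=\xi_i^\mu\quad(\mu\le k),\qquad
\sqrt NX_{i\mu}=\sqrt{1-\theta}\,\xi_i^\mu+\sqrt\theta\,\tilde\xi_i^\mu\quad(\mu>k),
\]
and run the dynamics with $J=XAX^\top$. Constants $c$ are independent of $N$ and $\theta$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the $L^q$ norm. By the norm bound for matrices with independent sub-Gaussian entries (Ref.~\cite{vershynin}, Theorem 4.4.5), $\|X\|$ has bounded moments of every order, and it exceeds a constant $c_1$ with probability at most $2e^{-N}$.

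Put $x^t=X^\top s^t$, $y^t=Ax^t$, $P_t=\prod_l\pi(s_l^{t+1}|s_l^t,h_l^t)$ and $P_{<t}=\prod_{u<t}P_u$. For an entry $e=(i,\mu)$, let $\partial_e$ be the derivative in $X_e$ at fixed spins. Then
\begin{equation}
\partial_eh_l^t=\delta_{li}\,y_\mu^t+(XA)_{l\mu}s_i^t,\qquad \partial_e^2h_l^t=2\delta_{li}A_{\mu\mu}s_i^t,\qquad \partial_e^3h_l^t=0.\label{dh}
\end{equation}
Rule (\ref{rule}) satisfies $|\partial_h^r\pi|\le c\,\pi$ for each $r$. The scores $\eta_l^t=\partial_h\log\pi(s_l^{t+1}|s_l^t,h_l^t)$ are therefore bounded. Given $\mathcal F_t=\sigma(X,s^0,\dots,s^t)$, they are independent and centered. Define
\[
H_e^{r,t}=\frac{\partial_e^rP_{<t}}{P_{<t}},\qquad M_\mu^t=1+\|X\|+\sum_{u<t}|y_\mu^u| .
\]
A subscript $\delta$ refers to the network in which a deterministic number $\delta$, with $|\delta|\le2/\sqrt N$, is added to one entry of $X$.

\medskip\noindent\textbf{Lemma 1.} \emph{(a) For any law of $X$ and $q\ge2$, $\|H_e^{r,t}\|_q\le c\|M_\mu^t\|_{rq}^r$. (b) For a deterministic vector $v$ of bounded norm and $1\le q<q'$, $\|v\cdot x^t\|_{q,\delta}\le c(1+\|v\cdot x^t\|_{q'})$.}

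\emph{Proof.} (a) Let $u<t$. By Eq.~(\ref{dh}), $|\partial_eh^u|\le cM_\mu^t$. Hoeffding's inequality, applied given $\mathcal F_u$, bounds the moments of $\partial_e\log P_u=\eta^u\cdot\partial_eh^u$ by those of $cM_\mu^t$. For $j\ge2$, the chain rule and Eq.~(\ref{dh}) give $|\partial_e^j\log P_u|\le c(M_\mu^t)^j$ pointwise. Now $H_e^{r,t}$ is a sum of products of these derivatives, of total order $r$. H\"older's inequality proves (a).

(b) If $\|X\|\le c_1$, the shift changes $J$ by at most $c/\sqrt N$ in norm. It thus changes the field vector of any configuration by at most $c$ in norm. A bounded change $d$ of one field produces a one-spin likelihood ratio $1+O(d)$ with mean one, whose $r$th moment is at most $e^{cd^2}$. Multiplying over sites and conditioning successively in time, we find that the likelihood ratio of the two trajectory laws has bounded moments of every order. At fixed spins, $v\cdot x^t$ changes by at most $c$. H\"older's inequality gives the bound on this event. The event $\|X\|>c_1$ contributes $o(1)$, because $|v\cdot x^t|\le c\sqrt N(1+\|X\|)$. $\square$

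\medskip
We next record two integration formulas. Put $\varepsilon=N^{-1/2}$. Let $\E_\pm$ average over $u=\pm\varepsilon$, and let $\E_{\rm u}$ average uniformly over $[-\varepsilon,\varepsilon]$. For smooth $g$,
\[
\E_\pm[ug]=\varepsilon^2\E_{\rm u}g',\qquad
\E_\pm g-\E_{\rm u}g=\frac1{4\varepsilon}\int_{-\varepsilon}^\varepsilon(\varepsilon^2-u^2)g''\,du=\frac{\varepsilon^2}3\E_\pm g''+O\Big(\varepsilon^2\!\int_{-\varepsilon}^\varepsilon|g'''|\,du\Big).
\]
Let $\Psi(X)$ be smooth, with polynomially bounded derivatives. Let $\mathcal R_e(\Psi)$ be the integral over $|\delta|\le2\varepsilon$ of $\E|\Psi|$, evaluated with $X_e$ shifted by $\delta$. Apply the first identity to the binary part of $X_e$, and Gaussian integration by parts to its Gaussian part. For $\mu>k_0$ this gives
\begin{equation}
\big|\E X_e\Psi-N^{-1}\E\,\partial_e\Psi\big|\le N^{-1}\mathcal R_e(\partial_e^2\Psi).\label{ibp}
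\end{equation}
The same two rules give $\frac d{d\theta}\E\Psi=\frac1{2N}\sum_e\E(\E_\pm-\E_{\rm u})\partial_e^2\Psi$. Here the sum is over entries with $\mu>k$, and $\E_\pm-\E_{\rm u}$ acts on the binary part of $X_e$. By the second identity,
\begin{equation}
\frac d{d\theta}\E\Psi=\frac{1-\theta}{6N^2}\sum_e\E\,\partial_e^4\Psi+O\Big(\frac1{N^2}\sum_e\mathcal R_e(\partial_e^5\Psi)\Big).\label{interp}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{For $t\le T$, $q\ge1$ and a deterministic $v\perp V_t$ with $|v|\le1$, we have $\|v\cdot x^t\|_q\le c$.}

\emph{Proof.} We use induction on $t$; the argument includes the case $t=0$. For $u<t$ we have $AV_u\subset V_t$, so $A^\top v\perp V_u$. The induction hypothesis therefore bounds all moments of $v\cdot y^u$. Likewise it bounds those of $M_\mu^t$ for $\mu>k_t$. By Lemma 1, $H_e^{r,t}$ has bounded moments for these $\mu$, also in the shifted networks.

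Let $q\ge4$ be even and put $Y=v\cdot x^t=\sum_eX_ev_\mu s_i^t$. Then
\[
\E Y^q=\sum_{s^1,\dots,s^t}\sum_e\E\big[v_\mu s_i^t\,X_e\,Y^{q-1}P_{<t}\big].
\]
Apply Eq.~(\ref{ibp}) with $\Psi=Y^{q-1}P_{<t}$, conditionally on $s^0$. Since $\partial_eY=v_\mu s_i^t$, the main term is $(q-1)|v|^2\E Y^{q-2}+\E Y^{q-1}\Lambda$, where by Eq.~(\ref{dh})
\[
\Lambda=\frac1N\sum_ev_\mu s_i^t\,\partial_e\log P_{<t}
=\sum_{u<t}\Big[\frac{s^t\cdot\eta^u}N\,v\cdot y^u+\frac{s^t\cdot s^u}N\,\eta^u\cdot XAv\Big].
\]
The two fractions are bounded. The induction hypothesis and Hoeffding's inequality give $\|\Lambda\|_q\le c$.

Since $\sum_e|v_\mu|\le N\sqrt p$, the error term is at most
\[
c\sqrt{p/N}\ \sup_{e,\delta}\E_\delta\big[(1+|Y|)^{q-1}(1+|H_e^{1,t}|+|H_e^{2,t}|)\big].
\]
By H\"older's inequality and Lemma 1(b), this is at most $c\sup_{e,\delta}(1+\|Y\|_{q-1/2,\delta})^{q-1}\le c(1+\|Y\|_q)^{q-1}$. Altogether $\|Y\|_q^q\le c(1+\|Y\|_q)^{q-1}$. As $\|Y\|_q$ is finite, it is bounded. $\square$

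\medskip\noindent\textbf{Lemma 3.} \emph{The joint laws of the first $k$ patterns and $(s^0,\dots,s^T)$ at $\theta=0$ and at $\theta=1$ differ by at most $c\sqrt n/N$ in total variation.}

\emph{Proof.} All entries $e$ below have $\mu>k$. By Lemmas 1 and 2, $M_\mu=M_\mu^T$ and all $H_e^{r,t}$ have bounded moments, also in the shifted networks. Take a test function of the stated variables, bounded by one, and let $\Psi$ be its sum over trajectories against $P_{<T}$. Equation (\ref{interp}) gives
\begin{equation}
\Big|\frac d{d\theta}\E\Psi\Big|\le\frac c{N^2}\Big\|\sum_eH_e^{4,T}\Big\|_2+c\,nN^{-3/2}.\label{tv}
\end{equation}
Since $n\le c_0N$, it suffices to bound the norm by $cN\sqrt n$. By Leibniz's rule,
\[
H_e^{4,t+1}-H_e^{4,t}=\sum_{r=1}^4\binom4rH_e^{4-r,t}\,\frac{\partial_e^rP_t}{P_t}.
\]
So we need only prove $\E S^2\le cN^2n$ for $S=\sum_ea_e\,\partial_e^rP_t/P_t$, where $1\le r\le4$ and the weights $a_e$ are $\mathcal F_t$-measurable with bounded moments.

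Let $\pi_l$ be the $l$th factor of $P_t$, and let $\pi_l^+=\pi(+1|s_l^t,h_l^t)$. Let $\nu_l$ be the spin $s_l^{t+1}$, centered and normalized given $\mathcal F_t$. Since the spin takes two values, for $j\ge1$ we have
\[
\frac{\partial_e^j\pi_l}{\pi_l}=\Phi_{le}^j\nu_l,\qquad
\Phi_{le}^j=\frac{\partial_e^j\pi_l^+}{\sqrt{\pi_l^+(1-\pi_l^+)}}=d_l^j\big((XA)_{l\mu}s_i^t\big)^j+\delta_{li}\,u_e^j .
\]
Here, by Eq.~(\ref{dh}), the coefficients $d_l^j$ are bounded and independent of $e$, and $|u_e^j|\le cM_\mu^j$. The columns $\Phi_e^j$ of the $N\times Nn$ matrix $\Phi^j$ thus satisfy $|\Phi_e^j|\le cM_\mu^j$.

The $j$th entrywise power of $XA$ is a submatrix of its $j$th tensor power, so it has norm at most $\|XA\|^j$. The first part of $\Phi^j$ repeats its columns $N$ times, up to signs and bounded row factors. The second part has orthogonal rows. Consequently
\begin{equation}
\|\Phi^j\|^2\le c\Big(N\|X\|^{2j}+\sum_{\mu>k}M_\mu^{2j}\Big),\label{op}
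\end{equation}
and the right side has $L^2$ norm at most $cN$.

Expand $\partial_e^rP_t/P_t$ by Leibniz's rule. It is a linear combination, over positive integers with $j_1+\dots+j_d=r$, of sums of $\prod_a\Phi_{l_ae}^{j_a}\nu_{l_a}$ over distinct sites $l_1,\dots,l_d$. Products of the $\nu_l$ over different sets of sites are orthonormal given $\mathcal F_t$. Hence
\[
\E[S^2|\mathcal F_t]\le c\sum_{j_1,\dots,j_d}\Big|\sum_ea_e\,\Phi_e^{j_1}\otimes\dots\otimes\Phi_e^{j_d}\Big|^2
\le c\sum_{j_1,\dots,j_d}\|\Phi^{j_1}\|^2\sum_ea_e^2\prod_{a\ge2}|\Phi_e^{j_a}|^2 .
\]
The last step bounds the Hilbert-Schmidt norm of a product by the operator norm of its first factor times the Hilbert-Schmidt norm of the second. Equation (\ref{op}) and the Cauchy-Schwarz inequality give $\E S^2\le cN\cdot Nn$. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Let $n\to\infty$. By Lemma 3 we may take $\theta=1$. Let $X_1$ consist of the last $n$ columns of $X$. From now on $x^t$ and $y^t$ denote only their last $n$ components. Put $\hat m_N=\sqrt N(m_N-m_*)$. By Eq.~(\ref{a2}),
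\begin{gather}
x^t=X_1^\top s^t,\qquad y^t=Bx^t+A_2\hat m_N^t,\nonumber\\
h_i^t=\xi_i\cdot b_N^t+(X_1y^t)_i-\gamma_Ns_i^t,\qquad b_N^t=A_0m_N^t+N^{-1/2}A_1x^t.\label{split}
\end{gather}
Define $(C_N)_{tu}=s^t\cdot s^u/N$ and $(D_N)_{tu}=y^t\cdot y^u/n$. Realize an update as $s_i^{t+1}=\operatorname{sgn}(h_i^t+\ell_i^t)$, with independent thresholds $\ell_i^t$ of distribution function $(1+\tanh\beta\ell)/2$. By the local variables of neuron $i$ we mean $\xi_i$, $s_i^0$, its update decisions and its thresholds.

We use Gaussian conditioning \cite{bolthausen,bm}, in the form of an exact coupling as in Refs.~\cite{lu,reeves}. Fix all local variables. The dynamics uses $X_1$ only through the products $X_1^\top s^0$, $X_1y^0$, $X_1^\top s^1,\dots$, and each vector to be multiplied is determined by the earlier products. Let $\bar s^t$ and $\bar y^t$ be the Gram-Schmidt orthonormalizations of the two sequences, continued by any adapted rule in case of linear dependence. Given the earlier products, the part of $X_1$ orthogonal to the vectors already used is a fresh Gaussian matrix.

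Thus the component of $\sqrt NX_1^\top\bar s^t$ orthogonal to $\bar y^0,\dots,\bar y^{t-1}$ is standard Gaussian on that subspace. Complete it with independent Gaussian components to a standard Gaussian vector $g^t\in\mathbb R^n$. In the same way, complete the component of $\sqrt NX_1\bar y^t$ orthogonal to $\bar s^0,\dots,\bar s^t$ to a standard Gaussian vector $w^t\in\mathbb R^N$. All $g^t$ and $w^t$ are independent of each other and of the local variables.

As long as the Gram matrices are invertible, $s=\sqrt NL(C_N)\bar s$ and $y=\sqrt nL(D_N)\bar y$. It follows that
\begin{equation}
x=\psi+G_Ny,\qquad X_1y=\sqrt{\alpha_N}\,\phi+\alpha_NK_Ns,\qquad \psi=L(C_N)g,\quad\phi=L(D_N)w,\label{rep}
\end{equation}
for a random strictly lower triangular $G_N$ and a random lower triangular $K_N$. These two matrices are determined by the identity
\begin{equation}
s^t\cdot X_1y^u=x^t\cdot y^u .\label{adj}
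\end{equation}
We now treat the two relations in Eq.~(\ref{rep}) in turn.

\emph{The neurons.} Let $\omega_i$ consist of the local variables of neuron $i$ and $(w_i^t)_t$. The $\omega_i$ are i.i.d.\ with a fixed law. By Eqs.~(\ref{split}) and (\ref{rep}), neuron $i$ is exactly the effective neuron driven by $\omega_i$, with the random parameter
\[
\lambda_N=(b_N,\ \alpha_ND_N,\ \alpha_NK_N-\gamma_NI).
\]
For $f$ as in the theorem, and for $f=s^t\phi^u$, define $Z_N$ by
\begin{equation}
\frac1N\sum_if_i=\langle f\rangle_{\lambda_N}+N^{-1/2}Z_N(f),\label{emp}
\end{equation}
where $f_i$ is the value of $f$ for neuron $i$. Gaussian integration by parts gives $\langle s\phi^\top\rangle_{\lambda_N}=\sqrt{\alpha_N}\,\mathcal G(\lambda_N)D_N$.

For fixed values of the discrete local variables, the event that the effective neuron follows a given path is an intersection of at most $T$ half-spaces in $(w,\ell)$. As $b$, $\Gamma$ and the matrix multiplying $w$ vary, these events form a Vapnik-Chervonenkis class. Their indicators, multiplied by $1$ or by $w^u$, therefore form Donsker classes (Ref.~\cite{vw}, Secs.~2.5 and 2.6). They are continuous in $L^2$ as functions of the parameters, because the thresholds have a density.

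We use Lemma 19.24 of Ref.~\cite{vdv}: if random functions in a Donsker class converge in $L^2$, in probability, to a fixed function, then the values of the empirical process on them and on that function differ by $o_P(1)$. Hence, once the parameters that enter $f$ are known to converge, $Z_N(f)$ is an ordinary centered and normalized i.i.d.\ sum in the $\omega_i$, up to $o_P(1)$. These sums converge jointly to $Z$.

\emph{The patterns.} Solving Eqs.~(\ref{split}) and (\ref{rep}) gives
\[
x=\sum_jG_N^jB^j(\psi+G_NA_2\hat m_N),\qquad y=\sum_jG_N^jB^j(B\psi+A_2\hat m_N).
\]
Put
\[
(Q_{N,jl})^{tu}=n^{-1/2}\big[\psi^t\cdot W_{jl}\psi^u-(C_N)_{tu}\tr W_{jl}\big],\qquad U_N=\sum_jA_1B^jG_N^j\psi .
\]
Suppose that the entries of $\hat m_N$ and $G_N$ that occur are tight. The terms of $y^t\cdot y^u$ and $\psi^t\cdot y^u$ containing $\hat m_N$ are then $O_P(1)$. Indeed, they are combinations, with tight coefficients, of bounded numbers and of linear forms $v\cdot g^t$ with $v$ deterministic and bounded. Therefore
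\begin{gather}
\sqrt N(b_N-A_0m_*)=A_0\hat m_N+\sum_jA_1B^jA_2G_N^{j+1}\hat m_N+U_N,\label{eb}\\
\sqrt n\,\big(D_N-\mathcal D(C_N,G_N)\big)=\sum_{j,l}G_N^jQ_{N,j+1,l+1}(G_N^l)^\top+O_P(n^{-1/2}).\label{ed}
\end{gather}
Insert Eq.~(\ref{rep}) into Eq.~(\ref{adj}) and divide by $n$. The result is
\[
\mathcal G(\lambda_N)D_N+n^{-1/2}Z_N(s\phi^\top)+C_NK_N^\top=n^{-1}(\psi^t\cdot y^u)_{tu}+G_ND_N .
\]
Expanding $\psi^t\cdot y^u$ as above, we obtain
\begin{equation}
\sqrt n\big(G_N-\mathcal G(\lambda_N)\big)D_N-C_N\sqrt n\big(K_N-\mathcal K(G_N)\big)^\top=Z_N(s\phi^\top)-\sum_lQ_{N,0,l+1}(G_N^l)^\top+O_P(n^{-1/2}).\label{eg}
\end{equation}

Apart from coefficients built from $L(C_N)$ and $G_N$, the quantities $Q_N$ and $U_N$ are quadratic and linear forms in $g$ with deterministic kernels. Any linear combination of these forms is $v\cdot g+n^{-1/2}(g\cdot Wg-\tr W)$, with $W$ symmetric and $|v|$, $\|W\|$ bounded. Diagonalizing $W$ shows that its characteristic function at $1$ is
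\[
\exp\big(-|v|^2/2-n^{-1}\tr W^2\big)+o(1).
\]
So the linear and quadratic forms are asymptotically Gaussian and independent. They are also independent of the $\omega_i$. Once the coefficients converge, Wick's rule gives the covariances (\ref{src}).

\emph{Closing the equations.} Put $\hat C_N=\sqrt N(C_N-C_*)$ and $\hat b_N=\sqrt N(b_N-A_0m_*)$. Put $\hat G_N=\sqrt n(G_N-G_*)$, and define $\hat D_N$ and $\hat K_N$ with the same factor $\sqrt n$. Then
\[
\sqrt N(\lambda_N-\lambda_*)=(\hat b_N,\sqrt{\alpha_N}\,\hat D_N,\sqrt{\alpha_N}\,\hat K_N),\qquad \sqrt n(C_N-C_*)=\sqrt{\alpha_N}\,\hat C_N .
\]
No inverse power of $\alpha_N$ occurs, so the argument covers $\alpha=0$. We prove tightness of all hatted quantities by induction on $t$, in the following order.

(i) Equation (\ref{emp}) gives $\hat m_N^t$ and the entries $(t,u)$, $u\le t$, of $\hat C_N$. They involve $\lambda_N$ only at times before $t$.

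(ii) The entries $(t,u)$, $u<t$, of Eq.~(\ref{eg}) give row $t$ of $\hat G_N$. This requires inverting the block of $D_N$ with indices below $t$.

(iii) Equation (\ref{ed}) gives the entries $(t,u)$, $u\le t$, of $\hat D_N$.

(iv) The entries $(u,t)$, $u\le t$, of Eq.~(\ref{eg}) give row $t$ of $\hat K_N$. This requires inverting the block of $C_N$ with indices at most $t$.

(v) Equation (\ref{eb}) gives $\hat b_N^t$.

By triangularity, each step involves only quantities controlled in earlier steps. The blocks of $C_N$ and $D_N$ converge to positive definite matrices. Hence their inverses are tight, and Eq.~(\ref{rep}) holds at the next step with probability tending to one.

At each step, subtract Eq.~(\ref{mf}) and expand the smooth functions $\langle f\rangle_\lambda$, $\mathcal G$, $\mathcal D$ and $\mathcal K$ to first order. Equations (\ref{emp})--(\ref{eg}) become Eqs.~(\ref{clt})--(\ref{lg}), with sources $Z_N,Q_N,U_N$ and errors $o_P(1)$. The same ordering shows that the limiting system has a unique solution, linear in its sources. Joint convergence of the sources proves the theorem. If $n=0$, then $\lambda_N=(A_0m_N,0,-\gamma_NI)$, and only step (i) is needed. $\square$

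\medskip\noindent\emph{Proof of Theorem 2.} Run the network $R$ times independently, with the same patterns and the same $s^0$. List the $1+RT$ configurations with $s^0$ first and the runs one after another. Regard the position in this list as the time index, and let the effective neuron branch in the same way.

Lemma 2 concerns one run and is unchanged. The rest of the proof of Theorem 1 uses only Eq.~(\ref{a2}) and the fact that each configuration is drawn by rule (\ref{rule}) from one earlier configuration. By induction along the list, $G_*$ and $K_*$ link a configuration only to itself and to its predecessors in its own run. So every run has the one-run value of $m_*$, and Eq.~(\ref{a2}) persists.

The $R$ rescaled overlap vectors therefore have a joint centered Gaussian limit. By exchangeability, its covariance has diagonal blocks $\Sigma$ and a common symmetric off-diagonal block $\Sigma_F$, which does not depend on $R$. Positivity for every $R$ gives $0\le\Sigma_F\le\Sigma$. The limit can thus be written as $(\zeta+\zeta_1,\dots,\zeta+\zeta_R)$, where the terms are independent and each $\zeta_a$ has covariance $\Sigma-\Sigma_F$.

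The runs are conditionally independent. So, for any bounded continuous test function, the $R$th moment of its conditional expectation converges to the $R$th moment of its integral against the stated random Gaussian law. Bounded variables are determined by their moments, and the theorem follows. $\square$

\medskip
As an example at saturation, take the Hopfield model without self-couplings, with $\rho=1$, $k=1$ and $s^0=\xi^1$. Let $\chi_j$ be the mean of the $j$th derivative of $\tanh\beta h$ at $h=1+\sqrt\alpha\,w$, with $w$ standard Gaussian. At time zero all entries $Q_{jl}^{00}$ equal one variable $Q$ of variance $2$. Equations (\ref{lb})--(\ref{lg}) give $\hat b^0=0$, $\hat D_{00}=Q$ and $\hat K_{00}=Q-Z(s^0\phi^0)$. Hence
\[
\hat m^1=Z(\xi s^1)+\sqrt\alpha\,\big(\chi_1\hat K_{00}+\tfrac12\chi_2\hat D_{00}\big).
\]
Since $\E Z(\xi s^1)Z(s^0\phi^0)=\sqrt\alpha\,\chi_1$, we find
\begin{equation}
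\operatorname{Var}\hat m^1=1-\chi_0^2-\alpha\chi_1^2+2\alpha\big(\chi_1+\tfrac12\chi_2\big)^2 .
\end{equation}
Independent neurons would give only $1-\chi_0^2$. The remaining terms are collective effects of the uncondensed patterns.

Away from saturation, let $\alpha_N\to0$, $\gamma_N=0$ and $A_1=A_2=0$. Then $\hat\lambda=(A_0\hat m,0,0)$, and Theorem 1 becomes
\begin{equation}
\hat m^{t+1}=\big[(1-\rho)I+\rho F'(A_0\Omega^t)A_0\big]\hat m^t+\rho\,Z(\xi\tanh\beta h^t)+Z\big(\xi(s^{t+1}-\bar\sigma^t)\big),\label{ou}
\end{equation}
where $\bar\sigma^t=(1-\rho)s^t+\rho\tanh\beta h^t$. The second term is frozen. The third terms are thermal and independent at different times, with covariance
\[
\big\langle\xi\xi^\top\big(1-(\bar\sigma^t)^2\big)\big\rangle=2\rho\,\big\langle\xi\xi^\top(1-s^t\tanh\beta h^t)\big\rangle+O(\rho^2).
\]
Thus Eq.~(\ref{ou}) is a discrete Ornstein-Uhlenbeck recursion, valid for all $p=o(N)$. To first order in $\rho$, its drift and diffusion coefficients are those of Ref.~\cite{ccv}.

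The center of the fluctuations is more sensitive to $p$. Expanding Eq.~(\ref{mf}) successively in time gives
\[
m_*=\Omega+\alpha_N\Omega_1+o(\alpha_N),\qquad \Omega_1=\langle\xi s\rangle'\big[(A_0\Omega_1,D,K)\big].
\]
So if $p/\sqrt N\to\kappa<\infty$, then
\begin{equation}
\sqrt N(m_N-\Omega)\ \Longrightarrow\ \hat m+\kappa\,\Omega_1 .
\end{equation}
For $A=I$, $\rho=1$ and $s^0=\xi^1$, the first step has $\Omega_1^1=\beta(1-\beta\tanh\beta)/\cosh^2\beta$, which vanishes at only one temperature. The condition $p=o(\sqrt N)$ is therefore sufficient for the map (\ref{map}) to be the correct center on the scale $N^{-1/2}$, and it cannot be weakened in general.

In summary, the finite-size effects of parallel dynamics in separable networks are Gaussian at every load, and they are given by Eqs.~(\ref{src})--(\ref{lg}). They split into thermal and frozen parts. Away from saturation they reduce to a discrete Ornstein-Uhlenbeck recursion, whose center moves at $p\sim\sqrt N$. Our proofs require a fixed number of steps, a fixed update probability and positive temperature. They do not cover zero temperature, times growing with $N$, or strictly sequential updating.

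\begin{thebibliography}{99}
\bibitem{little} W. A. Little, Math. Biosci. \textbf{19}, 101 (1974).
\bibitem{hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79}, 2554 (1982).
\bibitem{ags} D. J. Amit, H. Gutfreund, and H. Sompolinsky, Phys. Rev. Lett. \textbf{55}, 1530 (1985).
\bibitem{cr} A. C. C. Coolen and Th. W. Ruijgrok, Phys. Rev. A \textbf{38}, 4253 (1988).
\bibitem{coolen} A. C. C. Coolen, \emph{Statistical mechanics of recurrent neural networks II. Dynamics}, arXiv:cond-mat/0006011.
\bibitem{ccv} A. Castellanos, A. C. C. Coolen, and L. Viana, J. Phys. A \textbf{31}, 6615 (1998); arXiv:cond-mat/9803386.
\bibitem{cwy} Y. Chen, Y. H. Wang, and K. Q. Yang, Phys. Rev. E \textbf{63}, 041901 (2001); arXiv:cond-mat/0209279.
\bibitem{dcs} A. D\"uring, A. C. C. Coolen, and D. Sherrington, J. Phys. A \textbf{31}, 8607 (1998).
\bibitem{gdm} E. Gardner, B. Derrida, and P. Mottishaw, J. Phys. (Paris) \textbf{48}, 741 (1987).
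\bibitem{adm} M. Aguilera and D. De Martino, arXiv:2609.07341.
\bibitem{gentz} B. Gentz, Ann. Probab. \textbf{24}, 1809 (1996).
\bibitem{cmw} M. Celentano, A. Montanari, and Y. Wu, arXiv:2002.12903.
\bibitem{han} Q. Han, arXiv:2406.19061.
\bibitem{reeves} G. Reeves, arXiv:2508.10782.
\bibitem{dgpz} Y. Dandi, D. Gamarnik, F. Pernice, and L. Zdeborov\'a, arXiv:2603.14573.
\bibitem{helias} A. van Meegen, T. K\"uhn, and M. Helias, arXiv:2009.08889; K. Segadlo \emph{et al.}, arXiv:2112.05589.
\bibitem{dlz} A. Dembo, E. Lubetzky, and O. Zeitouni, arXiv:1911.08001.
\bibitem{ah} M. Arnese and K. Hu, arXiv:2604.05234.
\bibitem{vershynin} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{bolthausen} E. Bolthausen, Commun. Math. Phys. \textbf{325}, 333 (2014).
\bibitem{bm} M. Bayati and A. Montanari, IEEE Trans. Inf. Theory \textbf{57}, 764 (2011).
\bibitem{lu} Y. M. Lu, arXiv:2101.07464.
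\bibitem{vw} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes} (Springer, 1996).
\bibitem{vdv} A. W. van der Vaart, \emph{Asymptotic Statistics} (Cambridge University Press, 1998).
\end{thebibliography}

\end{document}
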